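# On the local structure of blocks with trivial source simple modules

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

**1.1.** Danz and Külshammer [8] met two blocks of Mathieu groups in which every simple module has a trivial source, and which have the same source algebras as their local correspondents. They asked whether, for Abelian defect groups, the first property forces a Morita equivalence. Puig and Zhou [19] characterized the blocks having the source algebra of their inertial subgroup by two conditions. The block must be inertially controlled, and a whole family of local blocks must have trivial source simple modules.

**1.2.** Behind this lies the problem of describing *all* blocks with trivial source simple modules. They form a much larger class. It contains the blocks of the $p$-radical groups, which Okuyama [15] proved to be $p$-solvable. It also contains the unique block of $W\rtimes PSL_2(q)$, where $p$ is an odd divisor of $q-1$ and $W$ is a faithful module over $\mathbb F_p$; this block is not inertially controlled. We solve the problem for $p\ge5$, assuming nothing on the defect group, on the fusion, or on the local blocks.

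**1.3.** Let $k$ be an algebraically closed field of characteristic $p$, $G$ a finite group, $b$ a block of $G$ and $(P,e)$ a maximal Brauer $(b,G)$-pair. For $T\le P$, let $(T,e_T)$ be the Brauer pair contained in $(P,e)$. Let $\mathcal F$ be the Frobenius category, or fusion system, of $b$ on $P$ [2, Part IV], and let $O_p(\mathcal F)$ be the largest subgroup of $P$ normal in $\mathcal F$. A bar denotes the image of an idempotent in a quotient group algebra.

**Theorem 1.4.** *Assume that $p\ge5$, or that $\mathcal F$ is the fusion system of a $p$-solvable group. Set $Q=O_p(\mathcal F)$ and $H=N_G(Q,e_Q)$. Then all the simple $kGb$-modules have trivial sources if and only if the following three conditions hold.*

1. *$Q$ is $\mathcal F$-centric.*
2. *The blocks $b$ of $G$ and $e_Q$ of $H$ have isomorphic source algebras.*
3. *All the simple $k(H/Q)\bar e_Q$-modules have trivial sources.*

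**1.5.** If $P\neq1$, condition 3 concerns blocks of smaller defect, so the description is recursive. By [13], conditions 1 and 2 imply that the source algebra of $b$ has the form
$$\operatorname{End}_k(V)\otimes_k k_*\hat L .$$
Here $\hat L$ is a central $k^*$-extension of a group $L$ with Sylow $p$-subgroup $P$ and $C_L(Q)\le Q\trianglelefteq L$, and $V$ is an endopermutation $k(P/Q)$-module. For a principal block the source algebra is $kL$, with $L=N_G(Q)/O_{p'}(N_G(Q))$.

In particular, for $p\ge5$, a block whose fusion system is not constrained always has a simple module with a nontrivial source. The setting of [8] and [19] is the special case $Q=P$, where condition 3 is automatic.

**1.6.** A *weight module* is the Green correspondent of a weight [1]. Every simple module with a trivial source is a weight module (cf. 2.5). The blockwise Alperin weight conjecture, proved in the recent preprint [16], states that $b$ has as many simple modules as weight modules. We use it only once, to deduce Theorem 1.4 from the next result, which does not depend on it.

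**Theorem 1.7.** *Keep the assumption of Theorem 1.4. Suppose that the weight modules of $b$ have only scalar endomorphisms, and that there is no nonzero homomorphism between nonisomorphic ones. This holds, for instance, if they are simple. Then the weight modules are exactly the simple $kGb$-modules, and conditions 1, 2 and 3 hold.*

**1.8.** The hypothesis of Theorem 1.7 does not pass to centralizers, so the induction of [19] is not available. We descend instead through the orders of the $p$-subgroups. At each order we meet a stable equivalence, which we must show to be a Morita equivalence. Linckelmann's criterion [14] does not apply, since the modules we control are not semisimple; §3 provides a substitute. The normal subgroup of $\mathcal F$ is constructed during the same descent, by means of the following result. A *Lie component* of a finite group is a component whose central quotient is a simple group of Lie type in characteristic $p$.

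**Theorem 1.9.** *Let $p\geq5$. Every finite $p$-group $P$ has a characteristic subgroup $\mathbf K(P)$, containing its centralizer in $P$, with the following property. Let $\mathcal F$ be a saturated fusion system on $P$, and $T$ a centric radical subgroup such that $\operatorname{Out}_{\mathcal F}(T)$ has no Lie component. Then there is a fully normalized $\mathcal F$-conjugate $T'$ of $T$ which contains $\mathbf K(P)$ and such that $\operatorname{Aut}_{\mathcal F}(T')$ normalizes $\mathbf K(P)$.*

**1.10.** The subgroup $\mathbf K(P)$ is a variant of Glauberman's $K^\infty(P)$ [9, §12], and its definition follows his scheme. For $Qd(p)$-free fusion systems, control of fusion by such subgroups is due to Kessar and Linckelmann [12]. The proof of Theorem 1.9 uses the Schreier conjecture, hence the classification of finite simple groups. Sections 2 to 4 hold for every prime. We do not know whether Theorem 1.4 holds for arbitrary fusion systems when $p=2$ or $p=3$.

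## 2. Notation and recalled results

**2.1.** Modules are finite dimensional, and $X\mid Y$ means that $X$ is isomorphic to a direct summand of $Y$. Over a symmetric algebra, $\operatorname{PHom}(Y,Z)$ is the space of homomorphisms factoring through a projective module, and $\underline{\operatorname{Hom}}=\operatorname{Hom}/\operatorname{PHom}$. Recall that $\underline{\operatorname{Hom}}(Z,Y)$ is dual to $\underline{\operatorname{Hom}}(Y,\Omega Z)$. A module $Z$ has a nonzero projective summand if and only if $\operatorname{PHom}(S,Z)\ne0$ for some simple $S$, and if and only if $\operatorname{PHom}(Z,S)\neq 0$ for some simple $S$. If it has none, we call it *projective-free*.

Let $U$ be a normal $p$-subgroup of a finite group $\Gamma$, and set $\hat U=\sum_{u\in U}u$. If $U$ acts trivially on $Y$, transitivity of the relative trace gives
$$\operatorname{PHom}_\Gamma(Y,Z)=\operatorname{PHom}_{\Gamma/U}(Y,\hat UZ).\tag{2.1.1}$$
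Taking $Y$ simple, we obtain:

**2.1.2.** *If $Z$ is projective-free, then $\hat UZ$ is a projective-free $k(\Gamma/U)$-module.*

**2.2.** For a $p$-subgroup $T$ of $G$, set $\bar N_G(T)=N_G(T)/T$. The Brauer quotient $M(T)$ of a $p$-permutation $kG$-module $M$ is a $p$-permutation $k\bar N_G(T)$-module. We use its standard properties [5]:

- The Brauer construction is transitive.
- The indecomposable summands of $M$ with vertex $T$ correspond bijectively to the indecomposable projective summands of $M(T)$.
- The Brauer homomorphism induces a surjection

$$\operatorname{Tr}_T^G\big(\operatorname{End}_{kT}(M)\big)\longrightarrow \operatorname{PHom}_{\bar N_G(T)}\big(M(T),M(T)\big).\tag{2.2.1}$$

A weight module with vertex $T$ is an indecomposable $p$-permutation module $M$ such that $M(T)$ is simple and projective.

**2.3.** The letters $m$ and $n$ denote powers of $p$. Let $b$ be any central idempotent of $kG$, and $b_T$ the image of $\operatorname{Br}_T(b)$ in $k\bar N_G(T)$. For a $p$-permutation $kGb$-module $M$, set
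$$(kGb)_m=\prod_T k\bar N_G(T)b_T,\qquad M_m=\bigoplus_T M(T),$$
where $T$ runs over representatives for the conjugacy classes of subgroups of $G$ of order $m$. Thus $M_m$ is a $(kGb)_m$-module.

Suppose that $b$ is a block. For $T\le P$, set
$$N_T=N_G(T,e_T),\qquad A_T=k(N_T/T)\bar e_T .$$
By Clifford theory, multiplication by the idempotents $\bar e_T$ gives a Morita equivalence from $(kGb)_m$ to $\prod_TA_T$, where $T$ now runs over the $\mathcal F$-classes of subgroups of order $m$. It sends $M_m$ to $\bigoplus_T e_TM(T)$.

**2.4.** We say that $M$ is *separated at $m$* if $M_m=M^\circ\oplus M^+$, where

- $M^\circ$ is a sum of simple projective modules in which every simple projective $(kGb)_m$-module occurs, and
- $\operatorname{PHom}(M^+,M^+)=0$.

Note that $M^+$ is then projective-free.

**Lemma 2.5.** *A simple module with a trivial source is a weight module. Under the hypothesis of Theorem 1.7 on the weight modules, their direct sum $M$ is separated at every $m$.*

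**Proof.** Let $S$ be simple with vertex $T$ and trivial source. Then $S(T)$ is projective, and by (2.2.1) its endomorphism algebra is $k$. So it is simple.

For the second statement, $\operatorname{End}_{kG}(M)$ is spanned by the projections onto the weight modules. The left side of (2.2.1) is therefore spanned by the projections onto those which are relatively $T$-projective. For such a module $W$, either $W(T)=0$ or $W(T)$ is simple and projective. Every simple projective $k\bar N_G(T)b_T$-module arises in this way, and the statement follows from (2.2.1). ∎

## 3. Full modules

**3.1.** A module $Y$ over a symmetric algebra is *full* if every simple module is a composition factor of $Y$, and $\underline{\operatorname{Hom}}(Y,Z)\ne0$ for every nonprojective $Z$. By duality, we then also have $\underline{\operatorname{Hom}}(Z,Y)\neq0$ for such $Z$.

Let $d$ be a central idempotent of $k\Gamma$. A $k\Gamma d$-module $Y$ is *inflated full* if some normal $p$-subgroup $U\ne1$ of $\Gamma$ acts trivially on $Y$, and $Y$ is full over $k(\Gamma/U)\bar d$. Over a product of algebras $k\Gamma_id_i$, this is understood factor by factor.

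**Lemma 3.2.** *Let $\Gamma_1\le\Gamma$, and assume that $d\in k\Gamma_1$. The restriction of a full $k\Gamma d$-module is a full $k\Gamma_1d$-module.*

**Proof.** Induction takes nonzero projective $k\Gamma_1d$-modules to nonzero projective $k\Gamma d$-modules, and nonprojective modules to nonprojective modules. Apply Frobenius reciprocity to $\operatorname{Hom}$ in the first case, and to $\underline{\operatorname{Hom}}$ in the second. ∎

**Lemma 3.3.** *Let $Y$ be an inflated full $k\Gamma d$-module, relative to $U$. Let $Z$ be a projective-free $k\Gamma d$-module, and $Z_1$ a submodule with $\hat UZ\subseteq Z_1\subseteq Z^U$. If $\operatorname{Hom}(Y,Z_1)\subseteq\operatorname{PHom}_\Gamma(Y,Z)$, then $Z_1=0$. In particular, $Y$ is full over $k\Gamma d$.*

**Proof.** By (2.1.1) we have $\operatorname{Hom}(Y,Z_1)=\operatorname{PHom}_{\Gamma/U}(Y,\hat UZ)$. Since $Y$ is full over $k(\Gamma/U)\bar d$, both $\hat UZ$ and $Z_1$ are projective over this algebra. Then $\hat UZ=0$ by 2.1.2, so $\operatorname{Hom}(Y,Z_1)=0$. As $Z_1$ is injective and every simple module occurs in $Y$, we get $Z_1=0$. For the last statement, take $Z_1=Z^U$. ∎

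**Proposition 3.4.** *Let $A$ be a symmetric algebra, and $X$ an $A$-module with $\operatorname{PHom}(X,X)=0$. Let $\Phi$ be an equivalence from the stable category of $A$ to that of $\prod_ik\Gamma_id_i$. Assume that $\Phi(X)$ is stably isomorphic to a module $Y$ which is inflated full, relative to subgroups $U_i$. Then, for every nonprojective simple $A$-module $S$, the projective-free representative of $\Phi(S)$ is a module over one factor $k\Gamma_id_i$, on which $U_i$ acts trivially.*

**Proof.** This representative $Z$ is indecomposable, so it belongs to one factor; we drop the index. By Lemma 3.3 there is a stably nonzero map $\psi:Z\to Y$.

Let $\phi:Y\to Z$ be any stably nonzero map. Then $\phi$ and $\psi$ correspond to nonzero maps $X\to S$ and $S\to X$. Their composition is nonzero because $S$ is simple, hence stably nonzero because $\operatorname{PHom}(X,X)=0$. Thus $\psi\phi\ne0$.

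Now $\psi$ vanishes on $J(kU)Z$. So every map from $Y$ to $Z_1=(J(kU)Z)^U$ is stably zero as a map to $Z$. Since $\hat U\in J(kU)$, Lemma 3.3 gives $Z_1=0$. Hence $J(kU)Z=0$. ∎

**3.5.** The next lemma will remove projective summands. Let $C\trianglelefteq\Gamma$ and $C'\trianglelefteq\Gamma'$, with a fixed identification $\Gamma/C=\Gamma'/C'$, and set
$$\Delta=\{(x,y)\in\Gamma\times\Gamma' : xC=yC'\}.$$
For a $k\Delta$-module $X$ and a $k\Gamma$-module $S$, the space $\Psi(S)=\operatorname{Hom}_{C\times1}(X,S)$ is a module for $\Delta/(C\times1)=\Gamma'$. If $F=\operatorname{Ind}_\Delta^{\Gamma\times\Gamma'}X$ is viewed as a bimodule, then $\Psi(S)=\operatorname{Hom}_{k\Gamma}(F,S)$.

**Lemma 3.6.** *Assume that $X$ is projective-free, and that its restriction to $C\times 1$ is projective. Let $U$ be a normal $p$-subgroup of $\Gamma'$. If $\hat U\Psi(S)$ is a projective $k(\Gamma'/U)$-module for every simple $S$, then it is zero for every simple $S$.*

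**Proof.** Fix a simple $kC$-module $S_1$. Let $I$ be its inertia group in $\Gamma$, let $I'$ be the corresponding subgroup of $\Gamma'$, and set $\Delta_I=\Delta\cap(I\times I')$.

By Clifford theory there are a central extension $\tilde O$ of $I/C$ by a cyclic $p'$-group $\mu$, and a character $\zeta$ of $\mu$, with the following properties. The module $S_1$ extends to the pull-back of $\tilde O$ to $I$, with $\mu$ acting by $\zeta^{-1}$. The simple $k\Gamma$-modules over $S_1$ are the modules $S=\operatorname{Ind}_I^\Gamma(S_1\otimes V)$, where $V$ is a simple $k\tilde O$-module on which $\mu$ acts by $\zeta$.

Let $\tilde I'$ be the pull-back of $\tilde O$ to $I'$. Then $Y=\operatorname{Hom}_{C\times1}(X,S_1)$ is a $k\tilde I'$-module, and $\Psi(S)\cong\operatorname{Ind}_{I'}^{\Gamma'}(Y\otimes V)$. The group $U_1=U\cap I'$ lifts to a normal $p$-subgroup of $\tilde I'$, which acts trivially on $V$. Therefore
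$$\hat U\Psi(S)\cong\operatorname{Ind}_{I'/U_1}^{\Gamma'/U}\big((\hat U_1Y)\otimes V\big).\tag{3.6.1}$$
It suffices to prove that $\hat U_1Y=0$.

We can choose $V$ of dimension prime to $p$. Indeed, inducing $\zeta$ from the product of $\mu$ with a Sylow $p$-subgroup gives a module of such dimension. By (3.6.1), $(\hat U_1Y)\otimes V$ is projective over $I'/U_1$. Since $k\mid V\otimes V^*$, the module $\hat U_1Y$ is projective over $\tilde I'/U_1$.

Suppose that it is nonzero. By 2.1.2 there is a simple $k\tilde I'$-module $W$ with $\operatorname{PHom}(W,Y)\ne0$. As $X$ is projective over $C\times1$, we have $Y=\operatorname{Tr}_1^{C\times1}\operatorname{Hom}_k(X,S_1)$, and so
$$0\neq\operatorname{PHom}_{\tilde I'}(W,Y)\cong\operatorname{PHom}_{\Delta_I}(X,S_1\otimes W^*)\cong\operatorname{PHom}_\Delta\big(X,\operatorname{Ind}_{\Delta_I}^\Delta(S_1\otimes W^*)\big).$$
The last induced module is simple, by Clifford theory for the normal subgroup $C\times1$ of $\Delta$. Hence $X$ has a nonzero projective summand, a contradiction. ∎

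## 4. Morita equivalences, one order at a time

**4.1.** Call a $(kG,kH)$-bimodule *diagonal* if it is a direct summand of $k\Omega$, for a biset $\Omega$ which is free on both sides. The vertices of its indecomposable summands are twisted diagonal subgroups $\Delta_\varphi=\{(\varphi(t),t)\}$. Duals and tensor products of diagonal bimodules are diagonal.

Let $X$ be diagonal, and let $T\le G$ and $T'\le H$ have order $m$. Set
$$X[T,T']=k\otimes_{kT}\bigoplus_\varphi X(\Delta_\varphi),\tag{4.1.1}$$
where $\varphi$ runs over the isomorphisms $T'\to T$. This is a $(k\bar N_G(T),k\bar N_H(T'))$-bimodule. For $X=k\Omega$, it has as a basis the orbits $T\omega$ such that $T\omega=\omega T'$. Consequently, the natural maps $X^{\Delta_\varphi}\to(X\otimes_{kT'}k)^T$ identify it with $(X\otimes_{kT'}k)(T)$.

Let $X_m$ be the sum of the $X[T,T']$ over representatives for the classes of $T$ and of $T'$. It is a diagonal $((kG)_m,(kH)_m)$-bimodule. This notation agrees with 2.3 for $X=kGb$, and we have $(X^*)_m\cong(X_m)^*$. The next lemma is a form of the known formula for Brauer quotients of tensor products [3, §3].

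**Lemma 4.2.** *Let $X$ be a diagonal $(kG,kH)$-bimodule.*

1. *If $Y$ is a $p$-permutation $kH$-module or a diagonal bimodule, then $(X\otimes_{kH}Y)_m\cong X_m\otimes_{(kH)_m}Y_m$.*
2. *We have $X_m=0$ if and only if all the vertices of the summands of $X$ have order less than $m$. If they all have order at most $m$, then $X_m$ is a projective bimodule.*

**Proof.** Let $Y$ be a module. The natural maps $(X\otimes_{kT'}k)\otimes Y^{T'}\to X\otimes_{kH}Y$ induce a natural map
$$\bigoplus_{T'}X[T,T']\otimes_{k\bar N_H(T')}Y(T')\longrightarrow (X\otimes_{kH}Y)(T).$$
Indeed, for a trace from a proper subgroup $R$ of $T'$, the corresponding map factors through $(X\otimes_{kR}k)(T)$, which is zero.

It suffices to check bijectivity for $X=k\Omega$ and $Y=k\Sigma$, where $\Sigma$ is an $H$-set. A point $[\omega,\sigma]$ of $\Omega\times_H\Sigma$ is fixed by $T$ exactly when $T\omega=\omega T'$ for a subgroup $T'$ fixing $\sigma$. This $T'$ is determined by $\omega$, so our map is a bijection on bases. For a bimodule $Y$, apply this result to the modules $Y\otimes_{kT''}k$.

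For the second statement, a summand whose vertex has order at least $m$ makes some $X(\Delta_\varphi)$ in (4.1.1) nonzero. The rest can be checked for $\Omega=(G\times H)/\Delta_\psi$. The basis of $X[T,T']$ is then empty if $|\Delta_\psi|<m$, and it is permuted freely by $\bar N_G(T)\times\bar N_H(T')$ if $|\Delta_\psi|=m$. ∎

**4.3.** Return to the block $b$. Let $n\le|P|$, let $K\neq1$ be a normal subgroup of $P$, and assume:

**4.3.1.** *$\mathcal F$ and $N_{\mathcal F}(K)$ have the same morphisms between subgroups of order at least $n$.*

In this section, set $H=N_G(K,e_K)$ and $c=e_K$. Then $c$ is a block of $H$ with maximal Brauer pair $(P,e)$ and fusion system $N_{\mathcal F}(K)$ [2, Part IV]. We write $e'_T$, $N'_T$ and $A'_T$ for the analogues of $e_T$, $N_T$ and $A_T$ for $c$.

Choose a primitive idempotent $j$ of $(kGb)^H$ with $jc=j$ and $\operatorname{Br}_P(j)e\ne0$. Since $\operatorname{Br}_K(j)$ is a nonzero central idempotent of $kC_G(K)c$, it equals $c$. The $(kGb,kHc)$-bimodule $\mathcal M=kGj$ is diagonal and indecomposable, with vertex $\Delta(P)$, and there are bimodule decompositions
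$$\mathcal M^*\otimes_{kG}\mathcal M\cong kHc\oplus\mathcal E,\qquad \mathcal M\otimes_{kH}\mathcal M^*\cong kGb\oplus\mathcal E'.\tag{4.3.2}$$

For the first, multiply by $j$ and then project $kG$ onto $kHc$. The resulting endomorphism of $kHc$ is given by a central element with image $c$ under $\operatorname{Br}_K$, so it is invertible. For the second, choose $a\in(kG)^P$ such that $\operatorname{Br}_P(a)$ lies in $kC_G(P)e$ and has trace $e$ from $P$ to $N_P$. Then $\operatorname{Tr}_P^G(aj)$ is invertible in $Z(kGb)$. So the element $\sum_{g\in G/P}gaj\otimes jg^{-1}$ splits the multiplication map onto $kGb$.

**Proposition 4.4.** *In the setting of 4.3, let $M$ be a $p$-permutation $kGb$-module separated at every $m\ge n$. Set $M'=c\,M(K)$.*

1. *As a $k(H/K)\bar c$-module, $M'$ is separated at every $m$ such that $m|K|\ge n$.*

*Assume moreover that $M'(T)$ is full over $k\bar N_H(T)c_T$ for every $p$-subgroup $T$ of $H$ with $K\le T$ and $|T|\ge n$. Then:*

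2. *If $K\not\le T$ and $p|T|\ge n$, the $k\bar N_H(T)c_T$-module $M'(T)$ is inflated full.*
3. *For $m\ge n$, the bimodule $\mathcal M_m$ induces a Morita equivalence taking $M'_m$ to $M_m$, and $M_m$ is full.*
4. *If $n>1$, then $\mathcal M_{n/p}$ induces a stable equivalence taking $M'_{n/p}$ to $M_{n/p}$.*

**Proof.** For $K\le T$ we have $\bar N_{H/K}(T/K)=\bar N_H(T)$, with the same associated idempotent. Suppose that $K\le T\le P$ and $|T|\ge n$. By 4.3.1, $N_T$ normalizes $(K,e_K)$. So $N'_T=N_T$, $e'_T=e_T$ and $e'_TM'(T)=e_TM(T)$. By 2.3, this proves the first statement.

Suppose that $K\not\le T$ and $p|T|\geq n$. Then $U=N_{TK}(T)/T$ is a nontrivial normal $p$-subgroup of $\bar N_H(T)$, and $\bar N_H(T)/U$ embeds in $\bar N_H(TK)$. Since $K$ acts trivially on $M'$, the module $M'(T)$ is the restriction of $M'(TK)$. Since $c\in kC_G(K)$, we have $\operatorname{Br}_T(c)=\operatorname{Br}_{TK}(c)$. As $|TK|\ge n$, Lemma 3.2 gives the second statement.

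*The inductive step.* We have $\mathcal M^*\otimes_{kG}M=jM=M'\oplus M''$, where no vertex of a summand of $M''$ contains $K$. Indeed, $K$ acts trivially on the other summands of $jM$, and their sum is $(jM)(K)=cM(K)$.

Let $m\ge n/p$, and assume that $\mathcal E_{m'}=\mathcal E'_{m'}=0$ for all $m'>m$; this holds for large $m$. By Lemma 4.2, $\mathcal M_{m'}$ induces a Morita equivalence for $m'>m$, and $\mathcal M_m$ induces a stable equivalence. Since $M$ is separated at $m'$, every indecomposable projective summand of $(jM)_{m'}$ is simple. But $k\bar N_H(T)$ has no simple projective module when $K\not\le T$. Hence:

**4.4.1.** *No summand of $M''$ has a vertex of order greater than $m$. In particular, $\mathcal M_m^*\otimes M_m$ is the direct sum of $M'_m$ and a projective module.*

It now suffices to prove that $\mathcal E_m=\mathcal E'_m=0$ when $m\ge n$. Statements 3 and 4 then follow by descending induction, the fullness of $M'_m$ coming from our assumption and Lemma 3.3. So let $m\ge n$.

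*Decomposition of $\mathcal M_m$.* By [4, Proposition 5.3], the Brauer pairs of an indecomposable $p$-permutation module are the subpairs of a single conjugacy class of maximal ones. For $\mathcal M$, they are therefore the $G\times H$-conjugates of the pairs given by $\Delta(T)$, $e_T$ and $e'_T$, with $T\le P$. By 4.3.1 and (4.1.1), the Morita equivalences of 2.3 turn $\mathcal M_m$ into a direct sum of $(A_T,A'_T)$-bimodules $F_T$, one for each $\mathcal F$-class of subgroups of order $m$. Explicitly,
$$F_T=\operatorname{Ind}_\Delta^{\Gamma\times\Gamma'}X,\qquad X=k\otimes_{kZ(T)}X_0,\qquad X_0=e_T\,\mathcal M(\Delta(T))\,e'_T .$$
Here $\Gamma=N_T/T$ and $\Gamma'=N'_T/T$, and $\Delta$ is formed as in 3.5 from $C=TC_G(T)/T$ and $C'=TC_H(T)/T$. Both $\Gamma/C$ and $\Gamma'/C'$ are $\operatorname{Out}_{\mathcal F}(T)$, by 4.3.1.

If $K\le T$, then $\operatorname{Br}_T(j)=\operatorname{Br}_T(c)$. So $X_0=kC_G(T)e_T$ and $F_T=A_T$.

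*The case $K\not\le T$.* Let $\Delta_0$ be the subgroup of $N_T\times N'_T$ normalizing $\Delta(T)$. Since $\mathcal M$ is indecomposable and its vertex is larger than $\Delta(T)$, the $k(\Delta_0/\Delta(T))$-module $X_0$ is projective-free. The kernel of $\Delta_0/\Delta(T)\to\Delta$ is the image of $Z(T)\times1$, which acts freely on $X_0$. By 2.1.2, $X$ is a projective-free $k\Delta$-module. It is projective over $C\times1$, because $X_0$ is projective over $C_G(T)$.

By statement 2, the $A'_T$-module $e'_TM'(T)$ is inflated full relative to $U=N_{TK}(T)/T$. By 4.4.1, it is stably isomorphic to $F_T^*\otimes e_TM(T)$. Since $M$ is separated at $m$, Proposition 3.4 applies. It shows that, for every simple $A_T$-module $S$, the module
$$\Psi(S)=F_T^*\otimes_{A_T} S$$
is the direct sum of a projective module and a module on which $U$ acts trivially. Thus $\hat U\Psi(S)$ is projective over $\Gamma'/U$. By Lemma 3.6 it is zero, so the projective summand is zero and $U$ acts trivially on $\Psi(S)$.

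For simple modules $S$ and $S'$, adjunction and (2.1.1) now give
$$\operatorname{Hom}(F_T\otimes\Psi(S),S')\cong\operatorname{Hom}(\Psi(S),\Psi(S'))=\underline{\operatorname{Hom}}(\Psi(S),\Psi(S'))\cong\underline{\operatorname{Hom}}(S,S').$$
Since $S\mid F_T\otimes\Psi(S)$ by (4.3.2), this forces $F_T\otimes\Psi(S)\cong S$.

*Conclusion.* We have shown that $\mathcal E'_m\otimes S=0$ for every simple $(kGb)_m$-module $S$. Hence $\mathcal E'_m=0$. Computing $\mathcal M_m\otimes\mathcal M_m^*\otimes\mathcal M_m$ in two ways gives $\mathcal M_m\otimes\mathcal E_m=0$. Finally, $\mathcal E_m\mid\mathcal M^*_m\otimes\mathcal M_m\otimes\mathcal E_m$, so $\mathcal E_m=0$. ∎

## 5. A characteristic subgroup: the proof of Theorem 1.9

**5.1.** In this section $p\ge5$, and "Lie type" means Lie type in characteristic $p$. An element $x$ is *quadratic* on a module if $(x-1)^2=0$ on it. Besides the solvability of the outer automorphism groups of simple groups, we use the following results.

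**5.1.1** (Hall–Higman [10, Theorem 11.1.1]). *Let $X$ be $p$-solvable with $O_p(X)=1$. On a faithful module in characteristic $p$, the minimal polynomial of a nontrivial $p$-element of $X$ has degree at least $p-1$.*

**5.1.2** (Thompson [20]; see also [21], [6]). *If a nontrivial element of a finite group $X$ is quadratic on a faithful irreducible $\mathbb F_pX$-module, then $X$ has a composition factor of Lie type.*

**5.1.3** ([11, 2.5.12, 3.1.3, 4.9.1]). *Let $E$ be a simple group of Lie type. The subgroups $R$ with $R=O_p(N_E(R))$ are the unipotent radicals of the parabolic subgroups. Field automorphisms give a Sylow $p$-subgroup of $\operatorname{Out}(E)$. A noninner automorphism $t$ of order $p$ is conjugate to a field automorphism, and $O^{p'}(C_E(t))$ is then a simple group of Lie type.*

**5.2.** Let $S$ be a finite $p$-group and $X\le S$. Call $R\le S$ *$X$-admissible* if it has class at most 2, is normalized by $X$, and satisfies the following for all $y\in X$:
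$$[R,y,y]\le Z(R)\ \text{ and }\ [Z(R),y,y]=1\quad\Longrightarrow\quad[R,y]\le Z(R).\tag{5.2.1}$$
Let $\alpha_S(X)$ be the subgroup generated by the $X$-admissible subgroups of $S$. Let $\beta_S(X)$ be the subgroup generated by the Abelian subgroups of $S$ normalized by $X$.

Both operations reverse inclusions, so $\theta_S=\beta_S\circ\alpha_S$ preserves them. We define $\mathbf K(S)$ as the limit of the decreasing sequence $\theta_S^{\,i}(S)$. It is characteristic in $S$ and contains every Abelian normal subgroup of $S$. Hence $C_S(\mathbf K(S))\le\mathbf K(S)$.

**Proposition 5.3.** *Let $L$ be a finite group with Sylow $p$-subgroup $S$, and set $O=O_p(L)$. If $C_L(O)\le O$ and $\bar L=L/O$ has no Lie component, then $\mathbf K(S)=\mathbf K(O)$. In particular, $\mathbf K(S)$ is normal in $L$.*

**Proof.** Let $C$ be a critical subgroup of $O$ [10, Theorem 5.3.11]. It is characteristic in $O$, we have $[O,C]\le Z(C)$, and no nontrivial $p'$-element of $L$ centralizes $C$. So $\bar L$ acts faithfully on the direct sum $V$ of the factors of an $L$-chief series of $C$ passing through $Z(C)$.

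Let $L_0\trianglelefteq L$ consist of the elements which centralize the Fitting subgroup of $\bar L$ and normalize each of its components. By the Schreier conjecture, the non-Abelian composition factors of $L_0$ are the central quotients of these components. None of them is of Lie type.

*Step 1. An element $x\in S$ with $(x-1)^3V=0$ lies in $L_0$. If $x$ is quadratic on $V$, it lies in $O$.*

The image of $x$ in $\bar L$ has order at most $p$. Since $3<p-1$, by 5.1.1 it centralizes every $p'$-subgroup of $\bar L$ that it normalizes. In particular, it centralizes the Fitting subgroup. If it moved a component, the conjugates under $\langle x\rangle$ of a noncentral $p'$-element of that component would generate a $p'$-subgroup normalized but not centralized by $x$. So $x\in L_0$.

If $x$ is quadratic, then by 5.1.2 it acts trivially on every composition factor of $V$ as an $L_0$-module. Hence $x\in O_p(L_0)=O$.

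Two consequences follow. Every Abelian subgroup of $S$ normalized by $C$ lies in $O$. Moreover, $C$ is $X$-admissible for every $X\le S$.

*Step 2. If $C\le X\le S$, every $X$-admissible subgroup $R$ lies in $O$.*

Since $[C,R]\le R$, we have $[C,R,R,R]=1$. By Step 1, the normal closure $N$ of $R$ in $L$ lies in $L_0$. Suppose that $R\not\le O$. Then $N_1=O^p(N)$ acts nontrivially on $C$.

Let $B$ be a minimal $N$-invariant subgroup of $C$ not centralized by $N_1$. Then $B=[B,N_1]$, and $W=B/C_B(N_1)$ is a nontrivial irreducible $\mathbb F_pN$-module. By the three subgroups lemma, $C_B(N_1)\le Z(B)$. So $[B,B]$ is a quotient of $W\otimes W$ on which $N_1$ acts trivially.

We claim that $N$ centralizes $[B,B]$. Let $W_1$ be a simple summand of $k\otimes W$. As $N/N_1$ is a $p$-group, $W_1$ restricts to $N_1$ as a sum of pairwise nonisomorphic simple modules, permuted transitively by $N$. The group $N$ is generated by $p$-elements $x$ with $(x-1)^3W=0$. Such an element cannot permute direct summands nontrivially, because $p>3$. So $W_1$ is simple over $N_1$. For two such summands, the space of $N_1$-coinvariants of $W_1\otimes W_2$ has dimension at most one, and the $p$-group $N/N_1$ acts trivially on it. This proves the claim.

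Replacing $B$ by an $L$-conjugate, we may assume that $R$ acts nontrivially on $W$. Let $y\in B$. Then $[R,y,y]\le R\cap[B,B]\le Z(R)$. Also $Z(R)\le O$ by Step 1, so $[Z(R),y,y]\le[O,C,C]=1$. By (5.2.1), $[R,B]\le Z(R)$, whence $[B,R,R]=1$. By 5.1.2, $N$ has a composition factor of Lie type. This contradicts $N\trianglelefteq L_0$.

*Step 3.* Let $C\le X\le S$. By Steps 1 and 2, we have $C\le\alpha_S(X)\le O$, and hence $\theta_S(X)\le O$. We also have $C\le\theta_S(X)$, since $C$ is generated by the Abelian normal subgroups $\langle y\rangle Z(C)$ of $O$, for $y\in C$. If moreover $X\le O$, all the generating subgroups involved lie in $O$, so $\theta_S(X)=\theta_O(X)$. Consequently
$$\theta_S^{\,i+1}(S)\le\theta_S^{\,i}(O)=\theta_O^{\,i}(O)\le\theta_S^{\,i}(S)$$
for all $i$, and the two limits coincide. ∎

**Lemma 5.4.** *Let a $p$-group $T$ act on a nontrivial direct product $\Lambda$ of simple groups of Lie type. If $O_p(C_\Lambda(T))=1$, then $O^{p'}(C_\Lambda(T))$ is again a nontrivial product of this kind.*

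**Proof.** We may assume that $T\ne1$. Let $t\in Z(T)$ have order $p$. Then $O_p(C_\Lambda(t))=1$, since otherwise $T$ would have nontrivial fixed points on it. So $t$ induces no nontrivial inner automorphism on a simple factor that it normalizes. An orbit of $p$ factors contributes a diagonal copy of one of them to $C_\Lambda(t)$. By 5.1.3, $O^{p'}(C_\Lambda(t))$ is therefore a product of the same kind. Apply induction to the action of $T/\langle t\rangle$ on it. ∎

**Proposition 5.5.** *Let $L$ be a finite group with $C_L(O_p(L))\le O_p(L)$, and $S$ a Sylow $p$-subgroup. Let $T\le S$ satisfy $T=O_p(N_L(T))$, and assume that $N_L(T)/T$ has no Lie component. Then $\mathbf K(S)$ is contained in $T$ and normalized by $N_L(T)$.*

**Proof.** We use induction on $|L|$. Note that $O_p(L)\le T$. By Proposition 5.3, we may assume that the product $E$ of the Lie components of $\bar L=L/O_p(L)$ is nontrivial. Set $R=\bar T\cap E$.

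The $p$-group $O_p(N_E(R))$ is normalized by $N_{\bar L}(\bar T)$, so it lies in $\bar T$ and equals $R$. By 5.1.3, $R$ is the unipotent radical of a parabolic subgroup of $E$.

Suppose that $R$ is not a Sylow $p$-subgroup of $E$. Then $\Lambda=O^{p'}(N_E(R)/R)$ is a nontrivial central product of quasisimple groups of Lie type, and its center is a $p'$-group. The group $N_E(\bar T)/R$ is the centralizer of $\bar T$ in $N_E(R)/R$. Hence $C_\Lambda(\bar T)$ is isomorphic to a subnormal subgroup of $N_L(T)/T$, and has no nontrivial normal $p$-subgroup. Lemma 5.4, applied to $\Lambda/Z(\Lambda)$, now produces a Lie component of $N_L(T)/T$. This is a contradiction.

So $R=\bar S\cap E$. The preimage of $N_{\bar L}(R)$ is a proper subgroup of $L$ containing $S$ and $N_L(T)$. It satisfies the same hypotheses, and induction applies. ∎

**5.6.** We now prove Theorem 1.9. Consider the pairs $(T',X)$ in which $T'$ is a fully normalized $\mathcal F$-conjugate of $T$, and $X\le T'$ is centric, fully normalized and invariant under $\operatorname{Aut}_{\mathcal F}(T')$. Such pairs exist, with $X=T'$. Choose one for which $S=N_P(X)$ has maximal order, and note that $N_P(T')\le S$.

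By the model theorem [2, III.5.10], $N_{\mathcal F}(X)$ is the fusion system of a group $L$ with Sylow $p$-subgroup $S$ and $C_L(X)\le X\trianglelefteq L$. Then $N_L(T')/T'\cong\operatorname{Out}_{\mathcal F}(T')$. By Proposition 5.5, the subgroup $Y=\mathbf K(S)$ lies in $T'$ and is invariant under $\operatorname{Aut}_{\mathcal F}(T')$. It remains to show that $S=P$.

Choose an $\mathcal F$-morphism $\varphi:N_P(Y)\to P$ such that $\varphi(Y)$ is fully normalized. Then $\varphi(T')$ is fully normalized too, and $N_P(\varphi(T'))\le\varphi(S)$. The group $D=C_P(\varphi(Y))$ is normalized by $\varphi(T')$, and
$$N_D(\varphi(T'))\le\varphi(C_S(Y))\le\varphi(Y)\le\varphi(T').$$
It follows that $D\le\varphi(T')$, and then that $D\le\varphi(Y)$. So $\varphi(Y)$ is centric, and $(\varphi(T'),\varphi(Y))$ is one of our pairs. By maximality,
$$|S|\ge|N_P(\varphi(Y))|\ge|N_P(Y)|\ge|N_P(S)|.$$
Hence $S=P$. ∎

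## 6. The descent: the proofs of Theorems 1.4 and 1.7

**6.1.** Say that an indecomposable module has a *faithful source* if a vertex acts faithfully on a source. Lie components will be excluded by means of the following lemma.

**Lemma 6.2.** *Let $p\ge5$, and let $T$ be a fully normalized essential subgroup for the fusion system $\mathcal F$ of the block $b$. If $O=\operatorname{Out}_{\mathcal F}(T)$ has a Lie component $E$, then $A_T$ has a nonprojective simple module with a faithful source.*

**Proof.** Set $\Gamma=N_T/T$, $C=TC_G(T)/T$ and $D=N_P(T)/T$. As $T$ is centric and fully normalized, $D$ maps isomorphically onto a Sylow $p$-subgroup of $O=\Gamma/C$. As $T$ is essential, some proper subgroup $O_0$ of $O$ contains $N_O(R)$ for every nontrivial $R\le D$.

We first determine $E$. By the Frattini argument, $O_0$ does not contain the product of the conjugates of $E$. A component centralizing a nontrivial subgroup of $D$ lies in $O_0$. Hence $E\trianglelefteq O$ and $C_D(E)=1$. The proper subgroup $E\cap O_0$ contains all the proper parabolic subgroups containing $N_E(D\cap E)$. So $E$ has rank one, and $E\cap O_0$ is a Borel subgroup.

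If $D\not\le E$, some element of order $p$ in $D$ induces a conjugate of a field automorphism. By 5.1.3 its centralizer in $E$ does not lie in a Borel subgroup, which is impossible. Thus $E=O^{p'}(O)$, and $E$ is a central quotient of $\tilde E=SL_2(q)$ or $SU_3(q)$, for some power $q$ of $p$.

Let $\Gamma_1$ be the preimage of $E$ in $\Gamma$. Since $T$ is centric, $kC\bar e_T\cong\operatorname{End}_k(V)$ for a simple projective $kC$-module $V$. The Schur multiplier of $\tilde E$ is trivial [11, 6.1], so $V$ extends to $\Gamma_1\times_E\tilde E$. Let $W$ be the natural module of $\tilde E$, its dual, or the adjoint module. One of these choices makes the kernel of $\tilde E\to E$ act trivially on $V\otimes W$, which is then a simple $k\Gamma_1$-module.

We lift $D$ to $\Gamma_1\times_E\tilde E$. The dimension of $W$ is 2, 3 or 8, so it is prime to $p$. Moreover $\dim W^D=1$, so $W$ is indecomposable over $D$. Every nontrivial element of $Z(D)$ is a transvection of the natural module, and therefore has a Jordan block of size 2 or 3 on $W$.

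The algebra $kC\bar e_T$ is a permutation $kD$-module, and $\operatorname{Br}_D(\bar e_T)\ne0$. So the restriction of $V$ to $D$ has an indecomposable endopermutation summand $V_0$ with vertex $D$. By [7], $V_0^*\otimes V_0$ is the direct sum of $k$ and modules induced from proper subgroups. In particular $\dim V_0$ is prime to $p$, and $V_0\otimes W$ has an indecomposable summand $Z$ of dimension prime to $p$. The vertices of $V\otimes W$ meet $C$ trivially, so they have order at most $|D|$. Hence $D$ is a vertex and $Z$ is a source of $V\otimes W$.

Suppose that $Z$ is not faithful. Then some $u\in Z(D)$ of order $p$ acts trivially on $Z$. The module $V_0^*\otimes Z$ has an indecomposable summand of dimension prime to $p$. This is also a summand of $V_0^*\otimes V_0\otimes W$, so it is isomorphic to $W$. Now the Jordan blocks of $u$ on the endopermutation module $V_0^*$ have sizes $1$, $p-1$ or $p$. The same then holds on $W$, a contradiction since $p\geq5$.

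Finally, $\Gamma_1$ is normal of index prime to $p$ in $\Gamma$. A simple $A_T$-module lying over $V\otimes W$ therefore has vertex $D$ and source $Z$. ∎

**Theorem 6.3.** *Let $p\ge5$, let $b$ be a central idempotent of $kG$, and let $M$ be a $p$-permutation $kGb$-module separated at every $m\ge n$.*

1. *For every $m\geq n$, the $(kGb)_m$-module $M_m$ is full.*
2. *If $n>1$, a diagonal bimodule and its dual induce inverse stable equivalences between $(kGb)_{n/p}$ and a product of algebras $k\Gamma_id_i$, taking $M_{n/p}$ to an inflated full module.*
3. *If $n=1$, then $M$ is semisimple.*

**Proof.** We use induction on $|G|$ and, for fixed $G$, descending induction on $n$. We may assume that $b$ is a block. If $P=1$ or $n>|P|$, the algebras involved are semisimple or zero. The statements are then clear, with the empty product in statement 2. So assume that $P\ne1$ and $n\le|P|$.

We first claim that, if $m\geq n$, no nonprojective simple $(kGb)_m$-module $S$ has a faithful source. Statement 2 holds with $pm$ in place of $n$; let $F$ be the bimodule it provides. Since $M$ is separated at $m$, Proposition 3.4 gives an indecomposable $k\Gamma_i$-module $Z$, on which some normal $p$-subgroup $U_i\ne1$ acts trivially, such that
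$$Z\mid F^*\otimes S\qquad\text{and}\qquad S\mid F\otimes Z .$$
Let $R_0$ be a vertex and $Z_0$ a source of $Z$. Then $U_i\le R_0$, and $U_i$ acts trivially on $Z_0$. As $F$ is diagonal, the Mackey formula shows that $S$ is a summand of a module induced from the restriction of $Z_0$ along some injective homomorphism $\psi:R\to R_0$. By symmetry, the vertices of $S$ and $Z$ have the same order. So $\psi$ is an isomorphism, and it carries $Z_0$ to a source of $S$. This proves the claim.

By Lemma 6.2, no essential subgroup $T$ with $|T|\geq n$ has a Lie component in $\operatorname{Out}_{\mathcal F}(T)$. Set $K=\mathbf K(P)$, and choose representatives for the classes of these subgroups as in Theorem 1.9. By Alperin's fusion theorem [2, I.3.5], every morphism between subgroups of order at least $n$ is a composite of restrictions of automorphisms of $P$ and of these representatives. Hence 4.3.1 holds.

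We now use the notation of Proposition 4.4. By its first statement, the induction hypothesis applies to the $k(H/K)\bar c$-module $M'$, with $\max(1,n/|K|)$ in place of $n$. This gives the additional assumption of that proposition, and statement 1 follows.

If $n=1$, then $M'$ is semisimple by induction, and $\mathcal M=\mathcal M_1$ induces a Morita equivalence taking $M'$ to $M$. This gives statement 3.

If $n>1$, then $\mathcal M_{n/p}$ induces a stable equivalence with $(kHc)_{n/p}$, under which $M_{n/p}$ corresponds to $M'_{n/p}$. On the factors indexed by subgroups not containing $K$, the module $M'_{n/p}$ is inflated full, by Proposition 4.4. The other factors occur only if $n>|K|$, and their product is $(k(H/K)\bar c)_{n/(p|K|)}$. To this product we apply statement 2 for $H/K$. Composing the two stable equivalences completes the proof. ∎

**6.4.** For $n=1$, statements 1 and 3 of Theorem 6.3 also hold, for any prime, when $b$ is a block and $\mathcal F$ is the fusion system of a $p$-solvable group. Again we may assume that $P\neq1$. In this case $Q=O_p(\mathcal F)$ is centric, $\operatorname{Out}_{\mathcal F}(Q)$ is $p$-solvable, and 4.3.1 holds for $K=Q$ and $n=1$.

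The blocks of $k(H/Q)\bar e_Q$ cover a stable block of defect zero of $QC_G(Q)/Q$. By [13], they have the same fusion systems as blocks of a central extension of $\operatorname{Out}_{\mathcal F}(Q)$. By [18], these are again fusion systems of $p$-solvable groups. So induction on $|G|$ and Proposition 4.4 give both statements, exactly as above.

**6.5.** We now prove Theorem 1.7, and may assume that $P\ne1$. Let $M$ be the direct sum of the weight modules of $b$. By Lemma 2.5, it is separated at every $m$. By Theorem 6.3, or by 6.4, it is semisimple and full. Hence the weight modules are exactly the simple $kGb$-modules.

If $p\geq5$, the proof of Theorem 6.3 for $n=1$ shows that $\mathbf K(P)$ is normal in $\mathcal F$. Since it contains its centralizer in $P$, the subgroup $Q=O_p(\mathcal F)$ is centric. In the other case this was noted in 6.4. So condition 1 holds.

Apply Proposition 4.4 with $K=Q$ and $n=1$. By its first statement, Theorem 6.3 or 6.4 applies to the $k(H/Q)\bar e_Q$-module $M'$. This gives the additional assumption of the proposition, and shows that $M'$ is semisimple and full. As $M'$ is a $p$-permutation module, condition 3 follows.

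Finally, $\mathcal M$ induces a Morita equivalence between $kGb$ and $kHe_Q$, and it has vertex $\Delta(P)$ and a trivial source. By the theorem of Puig and Scott [17, Corollary 7.4 and Remark 7.5], the two blocks have isomorphic source algebras. This is condition 2. ∎

**6.6.** It remains to deduce Theorem 1.4. Assume that all the simple $kGb$-modules have trivial sources. By Lemma 2.5 they are weight modules, and by [16] there are no other weight modules. So Theorem 1.7 gives the three conditions.

Conversely, $Q$ acts trivially on every simple $kHe_Q$-module, so condition 3 implies that these modules have trivial sources. By condition 2, the same holds for the simple $kGb$-modules. ∎

## References

[1] J. L. Alperin, *Weights for finite groups*, Proc. Sympos. Pure Math. 47 (1987), 369–379.

[2] M. Aschbacher, R. Kessar and B. Oliver, *Fusion Systems in Algebra and Topology*, London Math. Soc. Lecture Note Ser. 391, Cambridge University Press, 2011.

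[3] R. Boltje and S. Danz, *A ghost ring for the left-free double Burnside ring and an application to fusion systems*, arXiv:1104.2244.

[4] R. Boltje and P. Perepelitsky, *$p$-permutation equivalences between blocks of group algebras*, arXiv:2007.09253.

[5] M. Broué, *On Scott modules and $p$-permutation modules: an approach through the Brauer morphism*, Proc. Amer. Math. Soc. 93 (1985), 401–408.

[6] A. Chermak, *Quadratic pairs*, J. Algebra 277 (2004), 36–72.

[7] E. C. Dade, *Endo-permutation modules over $p$-groups, I*, Ann. of Math. 107 (1978), 459–494.

[8] S. Danz and B. Külshammer, *Vertices, sources and Green correspondents of the simple modules for the large Mathieu groups*, J. Algebra 322 (2009), 3919–3949.

[9] G. Glauberman, *Global and local properties of finite groups*, in *Finite Simple Groups*, Academic Press, 1971, 1–64.

[10] D. Gorenstein, *Finite Groups*, Harper and Row, 1968.

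[11] D. Gorenstein, R. Lyons and R. Solomon, *The Classification of the Finite Simple Groups, Number 3*, Amer. Math. Soc., 1998.

[12] R. Kessar and M. Linckelmann, *ZJ-theorems for fusion systems*, Trans. Amer. Math. Soc. 360 (2008), 3093–3106.

[13] B. Külshammer and L. Puig, *Extensions of nilpotent blocks*, Invent. Math. 102 (1990), 17–71.

[14] M. Linckelmann, *Stable equivalences of Morita type for self-injective algebras and $p$-groups*, Math. Z. 223 (1996), 87–100.

[15] T. Okuyama, *$p$-radical groups are $p$-solvable*, Osaka J. Math. 23 (1986), 467–469.

[16] OpenAI, *The blockwise Alperin weight conjecture*, preprint, September 2026, github.com/openai/math.

[17] L. Puig, *On the Local Structure of Morita and Rickard Equivalences between Brauer Blocks*, Progress in Math. 178, Birkhäuser, 1999.

[18] L. Puig, *Block source algebras in $p$-solvable groups*, Michigan Math. J. 58 (2009).

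[19] L. Puig and Y. Zhou, *On blocks with trivial source simple modules*, arXiv:1004.1702.

[20] J. G. Thompson, *Quadratic pairs*, Actes du Congrès International des Mathématiciens (Nice, 1970), vol. 1, 375–376.

[21] F. G. Timmesfeld, *Abstract Root Subgroups and Simple Groups of Lie-Type*, Birkhäuser, 2001.

**Abstract.** For $p\ge5$, we describe the $p$-blocks of finite groups whose simple modules all have trivial sources, with no hypothesis on defect groups, fusion or local blocks. Such a block has a constrained fusion system, and it has the same source algebra as its Brauer correspondent in the normalizer of a centric Brauer pair. We prove this for every block whose weight modules are simple; the blockwise Alperin weight conjecture shows that the two hypotheses are equivalent.
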